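\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stability Window of High-Order Vortices in Spin-Orbit-Coupled Spin-1 Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when vortices of arbitrarily high order are ground states (GSs) of the nonlinear Gross-Pitaevskii equation for a trapped spin-1 condensate with spin-orbit coupling $\beta$ and magnetic-field gradient $\alpha$. The results are proved for large $\alpha$ and $\beta$ at any fixed ratio, with interaction strengths allowed to grow linearly with them. The outcome depends on the sum $g=c_0+c_2$ of the density and spin interactions. For $\alpha=\beta$, every GS is an exactly axisymmetric, orbitally stable vortex when $g$ lies between $-\pi^{3/2}(1/4-\delta^2)/\beta$ and $4.6\beta$, where $\delta$ is the distance from $\beta^2-1/2$ to the nearest integer. The lower boundary is asymptotically sharp. The upper one has the correct order, since the symmetry is broken for $g/\beta\geq100$. At fixed $g>0$, all sufficiently large winding numbers occur and there are no mixed states. At fixed $g<0$, the sequence of vortex GSs terminates.
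\end{abstract}

\maketitle

\section{Introduction}

Multiply quantized vortices in Bose-Einstein condensates (BECs) usually split into unit vortices. They can be protected by making them the ground state (GS), and spin-orbit coupling (SOC) combined with a gradient magnetic field offers a way to do so without rotation. For two-component BECs, Zhou \textit{et al.}~\cite{Zhou} and Jin \textit{et al.}~\cite{Jin} found giant vortices whose angular momentum is close to the product of the two couplings. Their simulations and variational estimates also showed rings of vortices at stronger repulsion. Luo \textit{et al.}~\cite{Luo} solved the linear two-component problem exactly for equal couplings and obtained an infinite sequence of level inversions.

Zhang \textit{et al.}~\cite{Zhang} extended this solution to spin 1. They computed stable nonlinear vortices with winding numbers up to 3, found mixed states near the transitions for an attractive spin interaction, and concluded that any winding number can be realized in a stable GS. This conclusion does not follow from the linear spectrum alone. At winding number $n$ the level spacing is of order $1/n$, whereas the interaction energy is of order $1/\sqrt n$. Any fixed nonlinearity therefore exceeds the level spacing at high order.

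Related questions are better understood for scalar BECs. Giant-vortex phases under fast rotation were established in Ref.~\cite{CRY}, and the formation of vortex rows in a channel was described in Ref.~\cite{Sinha}. Symmetry breaking on a circle threaded by a flux was analyzed in Refs.~\cite{Kanamoto,DELL}. Recently, Correggi, Guo and Luo~\cite{CGL} obtained a sharp threshold for the asymptotic angular profile of a rapidly rotating attractive BEC. The flux dependence of our attractive threshold is the one known from these works.

In this work, we solve the high-order problem for the nonlinear spin-1 system. We prove that the GS is exactly axisymmetric in an explicit window of interaction strengths, which includes the level crossings when the net interaction is repulsive. The window extends to repulsion of order $\sqrt n$, and this order is optimal. On the attractive side we locate its boundary sharply, which shows that the conclusion of Ref.~\cite{Zhang} fails for the attractive parameters used there. The two couplings need not be equal, and no numerical solutions are used.

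The model and the results are stated in Sec.~II. Section~III treats the linear system, and Sec.~IV constructs the nonlinear vortices. Their stability is decided in Sec.~V, and Sec.~VI concludes the paper.

\section{The model}

The spinor $\Psi=(\Psi_1,\Psi_0,\Psi_{-1})^T$ obeys the two-dimensional Gross-Pitaevskii equation
\begin{equation}
\begin{gathered}
i\partial_t\Psi=(H+c_0\rho+c_2\mathbf S\cdot\mathbf F)\Psi,\\
H=\tfrac12(-\nabla^2+r^2)-\alpha(xF_x+yF_y)-\Omega F_z+\beta(F_xp_y-F_yp_x).
\end{gathered}
\end{equation}
Here $\mathbf F$ are the spin-1 matrices, $\rho=\Psi^\dagger\Psi$, $\mathbf S=\Psi^\dagger\mathbf F\Psi$, and $\alpha,\beta>0$. The bias field is $\Omega=1$ in Ref.~\cite{Zhang}. We write
\begin{equation}
\Lambda=\sqrt{\alpha^2+\beta^2},\qquad \sigma=\beta/\alpha,\qquad \nu=\alpha^2/\Lambda^2,\qquad g=c_0+c_2 .
\end{equation}
A GS minimizes
\begin{equation}
E[\psi]=q[\psi]+\frac12\int(c_0\rho^2+c_2|\mathbf S|^2),\qquad q[\psi]=\langle\psi,(H+\Lambda^2/2)\psi\rangle ,
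\end{equation}
at $\|\psi\|=1$ in the energy space $\Sigma=\{\psi\in H^1:r\psi\in L^2\}$. The singlet amplitude $A=2\psi_1\psi_{-1}-\psi_0^2$ is invariant under spin rotations and satisfies $\rho^2-|\mathbf S|^2=|A|^2$. Hence the interaction density equals $g|\mathbf S|^2+c_0|A|^2$.

A \emph{vortex} is a state in one sector $j\in\mathbb Z$ of the total angular momentum,
\begin{equation}
\psi=e^{-i\theta(j+F_z)}\,u(r)/\sqrt{2\pi r}.
\label{sector}
\end{equation}
Its components have winding numbers $-(n,n-1,n-2)$ with $n=j+1$.

We fix $\sigma$, $\Omega$ and an arbitrary constant $K$, and assume throughout that
\begin{equation}
0\le c_0\le K\Lambda,\qquad -5\nu\le g\le K\Lambda .
\label{range}
\end{equation}
The Gagliardo-Nirenberg inequality~\cite{Weinstein},
\begin{equation}
\|\psi\|_4^4\le0.171\,\|\psi\|^2\,\big\|\nabla|\psi|\big\|^2,
\label{GN}
\end{equation}
then excludes collapse. Since $\Sigma$ is compactly embedded in $L^2\cap L^4$, GSs exist, and so do minimizers within each sector.

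The results involve the parameters
\begin{equation}
\Gamma=\frac{g\Lambda}{2\pi\alpha^2},\qquad \lambda=\frac{\Lambda^2\Gamma}{\sqrt{2\pi}},\qquad j_*=\alpha\beta-\frac{\alpha\beta}{\Lambda^2},\qquad \delta=\operatorname{dist}(j_*,\mathbb Z),
\end{equation}
and two positive constants defined by
\begin{equation}
\Gamma_1=\sqrt{2\pi}\left(\frac\Lambda\beta-1\right),\qquad
\left(\frac{\Gamma_2}{16}\right)^{1/3}-\frac{\pi^2}{12\Gamma_2}=\sqrt{\frac7{12}}\,\frac\Lambda\beta .
\label{G12}
\end{equation}

\medskip\noindent\textbf{Main result.} \textit{For every $\varepsilon>0$ there is $\Lambda_0=\Lambda_0(\sigma,\Omega,K,\varepsilon)$ such that the following holds for $\Lambda\ge\Lambda_0$.}
\begin{itemize}
\item[(A)] \textit{If $\lambda\ge\delta^2-\frac14+\varepsilon$ and $\Gamma\le\Gamma_1-\varepsilon$, every GS is a vortex. Up to a constant phase there is one GS, or there are two with adjacent values of $j$. Each is orbitally stable. If also $|g|\le K$ and $\delta\le\frac12-\varepsilon$, the GS is unique up to a phase, and $j$ is the integer nearest to $j_*$.}
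\item[(B)] \textit{If $\lambda\le\delta^2-\frac14-\varepsilon$, no GS is a vortex.}
\item[(C)] \textit{If $\Gamma\ge\Gamma_2+\varepsilon$, no GS is a vortex.}
\end{itemize}

Orbital stability means that a solution which starts close enough in $\Sigma$ to the orbit $\{e^{i\varphi}\psi\}$ stays close to it. Solutions are understood to be continuous in $\Sigma$ and to conserve norm and energy.

For $\alpha=\beta$ we have $\lambda=g\beta/\pi^{3/2}$, $\Gamma=g/(\sqrt2\pi\beta)$ and $j_*=\beta^2-1/2$. The value $\Gamma_1$ then corresponds to $g=4.61\ldots\beta$, and $\Gamma_2<22.5$ to a value of $g$ below $100\beta$.

It suffices to prove the statements along an arbitrary sequence $\Lambda\to\infty$. We pass to subsequences freely, so that $\Gamma$, $\delta$ and $\lambda\in[-\infty,\infty]$ converge, and we keep the same symbols for the limits. By Eq.~\eqref{range}, the limit of $\Gamma$ is finite and nonnegative. Positive constants $c,C$ do not depend on $\Lambda$.

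\section{The linear system}

\subsection{Confinement to a ring}

Let $F_r$ and $F_\theta$ be the radial and azimuthal spin components, and put
\[
s=r-\alpha,\qquad D=1-F_r,\qquad \Pi=\beta-\frac ir\partial_\theta .
\]
The matrix $D$ has eigenvalues $0,1,2$, with projectors $P_0,P_1,P_2$. Let $Q=1-P_0$. In polar coordinates, $q=T+Z-\Omega\langle F_z\rangle$ with
\begin{equation}
\begin{aligned}
T&=\tfrac12\|\partial_r\psi\|^2+\tfrac12\|\Pi\psi\|^2+\beta^2\langle D\rangle-\beta\re\langle D\psi,\Pi\psi\rangle+\beta\re\langle F_\theta\psi,i\partial_r\psi\rangle,\\
Z&=\tfrac12\|s\psi\|^2+\alpha\langle rD\rangle .
\end{aligned}
\label{TZ}
\end{equation}
We claim that the norm
\[
\|\psi\|_*^2=\|\psi\|^2+\|\partial_r\psi\|^2+\|\Pi\psi\|^2+\|s\psi\|^2+\Lambda^2\|Q\psi\|^2
\]
satisfies
\begin{equation}
c\|\psi\|_*^2-C\|\psi\|^2\le q[\psi]\le C\|\psi\|_*^2 .
\label{coercive}
\end{equation}

First, $Z$ is bounded above and below by multiples of $\|s\psi\|^2+\Lambda^2\|Q\psi\|^2$. Second, $T\ge0$, because its symbol $p^2/2+\beta(F_xp_y-F_yp_x)+\beta^2/2$ is at least $(|p|-\beta)^2/2$.

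Third, the last term of $T$ is bounded in modulus by $CZ^{1/2}(\|\partial_r\psi\|+\|\psi\|)$. To see this, insert a smooth partition into the regions $r<2$ and $r>1$. In the first region use $\beta\|\psi\|_{L^2(r<2)}\le CZ^{1/2}$. In the second, $P_0F_\theta P_0=0$ implies that each term contains $Q\psi$ or $\partial_rQ\psi$, and the latter is removed by an integration by parts.

These facts give the upper bound, together with
\[
T\ge\tfrac14(\|\partial_r\psi\|^2+\|\Pi\psi\|^2)-CZ-C\|\psi\|^2 .
\]
Since $T\ge0$, it also exceeds any small fixed fraction of the right-hand side. Adding $Z$ proves the lower bound. We note also that Eq.~\eqref{GN} and $|\nabla|\psi||^2\le|\partial_r\psi|^2+|\Pi\psi|^2$ give
\begin{equation}
\|\psi\|_4^4\le C\|\psi\|^2\|\psi\|_*^2 .
\label{L4}
\end{equation}

\subsection{The spectrum in a sector}

Substitution of Eq.~\eqref{sector} gives $D=1-F_x$, $\Pi=\beta-(j+F_z)/r$, and the form
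\begin{equation}
\begin{aligned}
q_j[u]={}&\tfrac12\|u'\|^2-\tfrac18\|u/r\|^2+\tfrac12\|\Pi u\|^2+\tfrac12\|su\|^2+\langle u,(\alpha r+\beta^2)Du\rangle\\
&-\beta\re\langle Du,\Pi u\rangle+\beta\re\langle F_yu,iu'\rangle-\Omega\langle u,F_zu\rangle
\end{aligned}
\label{qj}
\end{equation}
on $L^2(dr)$. Let $u_0,u_1,u_2$ be the components of $u$ in the eigenbasis of $D$. We choose the phases so that $F_y$ and $F_z$ have the matrices that $F_x$ and $F_y$ have in the standard basis. We label the sectors by
\[
\kappa=\kappa_j=(j-\alpha\beta)/\Lambda,\qquad k=(j-\alpha\beta)/\alpha .
\]

If $\|u\|=1$ and $\|u\|_*$ is bounded, then $\kappa$ is bounded. Indeed, at least half of the norm lies in a fixed interval of $s$, and there $|\Pi u|\ge(|j-\beta r|-1)|u|/r$.

For bounded $\kappa$, the identity $(j+F_z)u/r=\beta u-\Pi u$ yields $\|u/r\|\le C\Lambda^{-1}\|u\|_*$. Applying $Q$ to the same identity yields $\|Qu/r\|\le C\Lambda^{-2}\|u\|_*$. Any function with a radial modulus obeys $|\psi(r)|^2\le2\int_r^\infty|\psi||\partial_r\psi|\,dr$, so a vortex with bounded $\kappa$ satisfies
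\begin{equation}
\|\psi\|_\infty^2\le C\Lambda^{-1}\|\psi\|_*^2,\qquad \|Q\psi\|_\infty^2\le C\Lambda^{-2}\|\psi\|_*^2 .
\label{sup}
\end{equation}
Equation~\eqref{qj} is a quadratic polynomial in $\kappa$. By the bound on $\|u/r\|$, a complex shift $\kappa'$ changes it by at most $C(|\kappa'|+|\kappa'|^2)\|u\|_*^2$. In particular, the estimates above extend to noninteger $j$.

Now let $\kappa$ converge and let $\|u\|_*$ be bounded. We regard $(u_0,\beta u_1,\beta u_2)$ as functions of $s$. Along a subsequence they tend to a limit $(v_0,v_1,v_2)$. The first component converges uniformly and in $L^2$, and the others converge weakly.

For $t\in C_c^\infty(\mathbb R;\mathbb C^3)$ put $u^t=(t_0,t_1/\beta,t_2/\beta)$. Taking the limit term by term in Eq.~\eqref{qj} gives $q_j(u^t,u)\to q_\infty(t,v)$ for the sesquilinear forms, where
\begin{equation}
q_\infty[v]=\int\Big\{\tfrac12|v_0'|^2+\tfrac12[(k-\sigma s)^2+s^2]|v_0|^2+\frac{\Lambda^2}{\beta^2}(|v_1|^2+2|v_2|^2)+\sqrt2\re(iv_1^*v_0')\Big\}ds .
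\end{equation}
Apply Eq.~\eqref{coercive} to $u-u^t$, expand, and let $t$ approach $v$. This shows that $\liminf q_j[u]\ge q_\infty[v]$. It also shows that $\beta u_1$ and $\beta u_2$ converge strongly whenever $q_j[u]\to q_\infty[v]$. The matching upper bound is supplied by the functions $u^t$.

For given $v_0$, the form $q_\infty$ is minimized by $v_1=-i\beta^2v_0'/(\sqrt2\Lambda^2)$ and $v_2=0$. In the variable $\xi=s/\sqrt\nu$, what remains is the form of
\begin{equation}
h(\kappa)=-\tfrac12\partial_\xi^2+\tfrac12(\xi-\sigma\kappa)^2+\tfrac12\kappa^2 .
\end{equation}
From now on, limiting profiles are normalized with respect to $d\xi$.

We may add to $q_j$ a uniformly bounded matrix potential whose $00$ element converges locally uniformly to $V(\xi)$. By the min-max principle, each eigenvalue then converges to the corresponding eigenvalue of $h(\kappa)+V$. The lowest one, $e(\kappa)$, is thus simple and has a uniform gap. Its eigenvector satisfies $\Lambda\|u_2\|\to0$.

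The gap and the bound on complex shifts allow us to use analytic perturbation theory for forms~\cite{Kato}. The eigenvalue $e(\kappa)$ and its eigenvector are analytic in disks of $\Lambda$-independent radius, where they are uniformly bounded (the eigenvector in $\|\cdot\|_*$). By Vitali's theorem, all derivatives of $e(\kappa)$ converge as well.

\subsection{The minimum of the lowest band}

Let $e_{\rm lin}(\kappa)$ be the lowest eigenvalue without the added potential. Let $\phi(s)$ be the real Gaussian GS of $h(\kappa)$, normalized in $ds$ and cut off smoothly at $|s|=\alpha/2$. The density $\phi^2$ has mean $\sigma\nu k$ and variance $\nu/2$.

Take $u=(\phi,-i\beta\phi'/(\sqrt2\Lambda^2),0)$. The residual of the eigenvalue equation at energy $(1+\kappa^2)/2$ is $O(\Lambda^{-1})$ in the component $0$ and $O(1)$ in the other two. It is therefore $O(\Lambda^{-1})$ in the norm dual to $\|\cdot\|_*$. Because of the gap, the Rayleigh quotient gives $e_{\rm lin}$ up to $O(\Lambda^{-2})$.

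In this quotient, the terms containing $F_z$ are $O(\Lambda^{-2})$, after an integration by parts of $\phi\phi'$ where needed. The remaining terms give
\begin{equation}
\begin{aligned}
e_{\rm lin}&=\frac{1+\kappa^2}2-\frac1\alpha\int s(k-\sigma s)^2\phi^2ds+\frac{\beta^2}{2\Lambda^4}\int[\alpha s+\beta(k-\sigma s)]\phi'^2ds+O(\Lambda^{-2})\\
&=\frac{1+\kappa^2}2+\frac{\alpha\beta}{\Lambda^3}(\kappa-\kappa^3)+O(\Lambda^{-2}).
\end{aligned}
\label{band}
\end{equation}
For $\alpha=\beta$ and $\Omega=1$, this agrees with the expansion of the exact level $n-\beta\sqrt{4n-2}+\beta^2$ of Ref.~\cite{Zhang}.

The remainder in Eq.~\eqref{band} has a bounded third derivative. A central difference with step $\Lambda^{-2/3}$ then shows that its first derivative is $O(\Lambda^{-4/3})$. Hence
\begin{equation}
\Lambda e_{\rm lin}'(\kappa_j)=j-j_*+o(1)\qquad\text{if }\kappa_j\to0 .
\label{slope0}
\end{equation}

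\section{The nonlinear system and its vortex solutions}

\subsection{The radial profile}

For $\Gamma\ge0$, define
\begin{equation}
\mathcal E(\Gamma)=\min_{\|f\|=1}\frac12\int\left(|f'|^2+\xi^2|f|^2+\Gamma|f|^4\right)d\xi\ \le\ \frac12+\frac{\Gamma}{2\sqrt{2\pi}} ,
\label{E1}
\end{equation}
where the bound comes from a Gaussian. By the standard convexity and rearrangement arguments, the minimizer is unique up to a phase and can be taken positive, even and nonincreasing in $|\xi|$. It has Gaussian decay and solves $[h(0)+\Gamma f^2]f=\mu f$. Put
\[
\rho_c=f(0)^2,\qquad R(\xi)=f(\xi)^{-2}\int_\xi^\infty\xi'f(\xi')^2\,d\xi' .
\]
We show that the even function $R$ satisfies
\begin{equation}
0\le R(\xi)\le R(0)=\mu-\Gamma\rho_c/2\le\mathcal E(\Gamma).
\label{R}
\end{equation}

The value of $R(0)$ follows by integrating the identity
\[
\big[-\tfrac12f'^2+(\tfrac12\xi^2-\mu)f^2+\tfrac12\Gamma f^4\big]'=\xi f^2 .
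\]
The last inequality in Eq.~\eqref{R} follows from $\mathcal E=\mu-\frac\Gamma2\int f^4$ and $\int f^4\le\rho_c$.

For the middle inequality, let $p=-f'/(\xi f)\ge0$ on $\xi>0$, and let $G=\xi^2f^2p'$. The equation for $f$ gives
\[
G'=2\xi^2f^2\,(p^2+2\Gamma f^2p-1),\qquad G(0)=G(\infty)=0 .
\]
Suppose that $G<0$ on some maximal interval. There $p$ and $f$ decrease, and so does the bracket. But $G$ vanishes at both ends, so $G'$ must be negative at one point and positive at a later one. This is impossible, and hence $p$ is nondecreasing. The representation
\[
R(\xi)=\frac12\int_0^\infty\exp\Big[-\int_{\xi^2}^{\xi^2+t}p(\sqrt{t'})\,dt'\Big]dt
\]
then shows that $R$ is nonincreasing on $\xi>0$.

We now use the factorization of Ref.~\cite{LM} and the integration by parts of Refs.~\cite{AJR,CR}. Since $\xi f^2=-(Rf^2)'$, we have for any $v$
\[
\begin{aligned}
\langle fv,[h(\kappa)+\Gamma f^2-\mu]fv\rangle&=\int f^2\Big[\tfrac12|v'|^2+\tfrac12(1+\sigma^2)\kappa^2|v|^2-2\sigma\kappa R\re(v^*v')\Big]\\
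&\ge\Big(1-\frac{2\beta}{\Lambda}\mathcal E(\Gamma)\Big)\int\frac{f^2}2\big[|v'|^2+(1+\sigma^2)\kappa^2|v|^2\big].
\end{aligned}
\]
By Eq.~\eqref{E1}, the prefactor is positive for $\Gamma<\Gamma_1$. The lowest eigenvalue $e_\infty(\kappa)$ of $h(\kappa)+\Gamma f^2$ therefore obeys
\begin{equation}
e_\infty(0)=\mu,\qquad e_\infty(\kappa)\ge\mu+c\kappa^2\qquad(\Gamma<\Gamma_1).
\label{parabola}
\end{equation}

\subsection{The lowest vortex in each sector}

Let $E_j$ be the minimum of $E$ in sector $j$. We choose an arbitrary minimizer $\Phi_j$ and denote its densities by $\rho_j,\mathbf S_j,A_j$. An index is called \emph{optimal} if it minimizes $E_j$.

Every normalized vortex satisfies $E\ge c\|\psi\|_*^2-C$. For $g\ge0$ this is Eq.~\eqref{coercive}. For $g<0$, take a smooth radial partition $\vartheta_1^2+\vartheta_2^2=1$ with $\vartheta_1=1$ for $r\le1$ and $\vartheta_1=0$ for $r\ge2$. Then
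\[
q[\psi]\ge q[\vartheta_1\psi]+q[\vartheta_2\psi]-C,\qquad \|\psi\|_*^2\le\|\vartheta_1\psi\|_*^2+\|\vartheta_2\psi\|_*^2 .
\]
Because $\rho$ is radial, $\sup_{r\ge1}\rho\le\|\psi\|_*$. With $\tilde\psi=\vartheta_1\psi$, this gives $\int\rho^2\le0.171\|\nabla\tilde\psi\|^2+\|\psi\|_*$. The inner part thus contributes to $E$ at least
\[
\tfrac12(1-0.86\nu)\|\nabla\tilde\psi\|^2-\beta\|\nabla\tilde\psi\|\|\tilde\psi\|+(\tfrac12\Lambda^2-2\alpha-|\Omega|)\|\tilde\psi\|^2 .
\]
This is at least $c\|\tilde\psi\|_*^2$, since $(1-0.86\nu)\Lambda^2=\beta^2+0.14\alpha^2$. Applying Eq.~\eqref{coercive} to the outer part completes the estimate.

In the eigenbasis of $D$ one has $|A|\le2|\psi||P_2\psi|+|Q\psi|^2$, so that
\begin{equation}
\|A\|\le2\|\psi\|_\infty\|P_2\psi\|+\|Q\psi\|_\infty\|Q\psi\| .
\label{A}
\end{equation}
Consider vortices with bounded $\|\cdot\|_*$. Equations~\eqref{sup} and \eqref{A} give $c_0\|A\|^2\to0$. Moreover, $\alpha\rho$ and $\alpha|\mathbf S|$ are bounded and have the same locally uniform limit, while $|u|^2$ converges in $L^1$. Hence $g\|\mathbf S\|^2\to\Gamma\int|v_0|^4d\xi$. The results of Sec.~III\,B now yield
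\begin{equation}
E_j\to\mathcal E(\Gamma)+\kappa^2/2\quad\text{if }\kappa_j\to\kappa,\qquad E_j\to\infty\quad\text{if }|\kappa_j|\to\infty .
\label{Ej}
\end{equation}
In the first case the profile of $\Phi_j$ tends to $f(\xi-\sigma\kappa)$, after a choice of phase, and $\Lambda\|P_2\Phi_j\|\to0$. Therefore
\begin{equation}
\|A_j\|=o(\Lambda^{-3/2}),\qquad \|A_j\|_\infty\le C\Lambda^{-3/2}.
\label{Aj}
\end{equation}
In particular, optimal indices have $\kappa_j\to0$. For large $\Lambda$ all three components of $\Phi_j$ are populated, with weights tending to $\frac14,\frac12,\frac14$.

\subsection{The mean-field spectrum}

Assume that $\Gamma<\Gamma_1$, and take a reference index with $\kappa_j\to0$. Then $\Phi_j$ is an eigenvector, with eigenvalue $\mu_j\to\mu$, of
\begin{equation}
L=H+\Lambda^2/2+g\,\mathbf S_j\cdot\mathbf F+c_0M,\qquad M=\rho_j-\mathbf S_j\cdot\mathbf F .
\end{equation}
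The added potential is bounded, and its $00$ element tends to $\Gamma f^2$. So Sec.~III\,B applies. In particular, $\Phi_j$ is the lowest eigenvector of $L$ in its sector, and the lowest band $e(\kappa)$ tends to $e_\infty(\kappa)$ with all derivatives.

Fix a small $\kappa_0>0$. For $|m|\le\kappa_0\Lambda$, let $\chi_m$ be the lowest normalized eigenvector of $L$ in sector $j+m$, with $\chi_0=\Phi_j$. Put $\omega_m=2\Lambda^2[e(\kappa_j+m/\Lambda)-\mu_j]$. Analyticity and Eq.~\eqref{parabola} give, with suitable phases,
\begin{equation}
\|\chi_m-e^{-im\theta}\Phi_j\|_*\le C|m|/\Lambda,\qquad \omega_m\ge cm^2+bm,\qquad \omega_m=am^2+bm+o(1).
\label{omega}
\end{equation}
The last relation holds for fixed $m$. The coefficients are $a=e_\infty''(0)>0$ and $b=2\Lambda e'(\kappa_j)$.

The rest of the spectrum lies above $\mu_j+c$. In the sectors $|m|\le\kappa_0\Lambda$ this follows from the gap. In other sectors with bounded $\kappa$ it follows from Eq.~\eqref{parabola}, and for large $|\kappa|$ the energy diverges. Combining this with Eq.~\eqref{coercive}, we obtain
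\begin{equation}
\langle\eta^\perp,(L-\mu_j)\eta^\perp\rangle\ge c\|\eta^\perp\|_*^2\qquad\text{if }\eta^\perp\perp\chi_m\text{ for all }|m|\le\kappa_0\Lambda .
\label{gap}
\end{equation}

Next we estimate $M$. For any spinor $w$, the quantity $w^\dagger Mw$ is the expectation of $1-\mathbf F^{(1)}\cdot\mathbf F^{(2)}$ in $\Phi_j\otimes w$. This matrix lies between $0$ and $3$ and annihilates the range of $P_0\otimes P_0$. Consequently
\begin{equation}
0\le w^\dagger Mw\le3(|Q\Phi_j|^2|w|^2+|\Phi_j|^2|Qw|^2),\qquad c_0\int w^\dagger Mw\le C\Lambda^{-1}\|w\|_*^2 .
\label{M}
\end{equation}
If $w$ is a vortex with bounded $\kappa$, Eq.~\eqref{sup} for $w$ improves the factor $\Lambda^{-1}$ to $\Lambda^{-2}$.

We need two facts about $b$. The first is that
\begin{equation}
a=1,\qquad b=2(j-j_*)+o(1)\qquad\text{if $g$ is bounded}.
\label{slope}
\end{equation}
In this case the added potential is $O(\Lambda^{-1})$ as a form, so $\Lambda(e-e_{\rm lin})$ is uniformly bounded in a complex disk. By first-order perturbation theory, it converges for real $\kappa$ to a multiple of $\int f(\xi)^2f(\xi-\sigma\kappa)^2d\xi$, with $f$ Gaussian. This function is even in $\kappa$. The derivative of $\Lambda(e-e_{\rm lin})$ at $\kappa_j$ thus tends to zero, and Eq.~\eqref{slope0} gives Eq.~\eqref{slope}.

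The second fact is that $b$ is bounded if the reference index lies within a fixed distance of an optimal one. To prove it, expand the quartic terms to get, for any normalized $\psi$,
\begin{equation}
E[\psi]-E_j=\langle\psi,(L-\mu_j)\psi\rangle+\frac12\int\big[c_0(\rho-\rho_j)^2+c_2|\mathbf S-\mathbf S_j|^2\big].
\label{identity}
\end{equation}
Take $\psi=\chi_m$ with fixed $m$. By Eqs.~\eqref{sup} and \eqref{omega}, the integral is $O(\Lambda^{-2})$, so
\[
2\Lambda^2(E_{j+m}-E_j)\le\omega_m+O(1).
\]
If $j$ is optimal, this gives $\omega_{\pm1}\ge-C$, and $b$ is bounded. It follows that $E_{j+l}\le E_j+O(\Lambda^{-2})\le E_{j+l\pm1}+O(\Lambda^{-2})$ for fixed $l$. The same argument then bounds $b$ for the reference index $j+l$.

\section{Stability analysis of the solutions}

\subsection{The energy of an arbitrary perturbation}

Let $\psi$ be any normalized state, with its phase chosen so that $\langle\Phi_j,\psi\rangle\ge0$. We decompose
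\[
\eta=\psi-\Phi_j=\sum_m\zeta_m\chi_m+\eta^\perp,\qquad \zeta(\theta)=\sum_m\zeta_me^{-im\theta},\qquad z=1+\zeta ,
\]
and measure the perturbation by
\[
N^2=\sum_m(1+m^2)|\zeta_m|^2+\Lambda^2\|\eta^\perp\|_*^2 .
\]
Different sectors are orthogonal in $\|\cdot\|_*$, so Eq.~\eqref{omega} gives
\begin{equation}
\eta=\zeta\Phi_j+w,\qquad \|w\|_*\le CN/\Lambda,\qquad \|w\|\le4,\qquad \|\zeta\|_\infty\le CN .
\label{w}
\end{equation}

Expanding the identity $\rho^2-|\mathbf S|^2=|A|^2$ about $\Phi_j$, we rewrite the integrand of Eq.~\eqref{identity} as
\[
g|\mathbf S-\mathbf S_j|^2+c_0|A-A_j|^2+2c_0\big[\re(A_j^*A(\eta))-\eta^\dagger M\eta\big],
\]
where $A(\eta)$ is the singlet amplitude of $\eta$. Since $M\ge0$ and $\Phi_j^\dagger M\Phi_j=|A_j|^2$, we have
\[
\eta^\dagger M\eta\le2|\zeta|^2|A_j|^2+2w^\dagger Mw,\qquad |A(\eta)|\le|\zeta|^2|A_j|+2|\zeta||\Phi_j||w|+|w|^2 .
\]
Equations~\eqref{sup}, \eqref{Aj}, \eqref{M} and \eqref{w} show that the last term of the integrand integrates to $o(\Lambda^{-2})N^2$. We arrive at
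\begin{equation}
2\Lambda^2(E[\psi]-E_j)=\sum_m\omega_m|\zeta_m|^2+2\Lambda^2\langle\eta^\perp,(L-\mu_j)\eta^\perp\rangle+\tilde\lambda\Delta+c_0\Lambda^2\|A-A_j\|^2+o(1)N^2 ,
\label{master}
\end{equation}
with $o(1)$ uniform in $\psi$. Here
\[
\Delta=\frac{\|\mathbf S-\mathbf S_j\|^2}{\|\mathbf S_j\|^2},\qquad \tilde\lambda=g\Lambda^2\|\mathbf S_j\|^2=\lambda\Big(\sqrt{2\pi}\int f^4d\xi+o(1)\Big).
\]
If $\Gamma\to0$, then $f$ is Gaussian and $\tilde\lambda=\lambda(1+o(1))$.

Let $\langle\cdot\rangle_\theta$ denote the mean over the circle and $\|\cdot\|_\theta$ the corresponding $L^2$ norm. We insert $\psi=z\Phi_j+w$ into $\Delta$, and use $\|\mathbf S_j\|^2\ge c/\Lambda$ together with Eqs.~\eqref{L4}, \eqref{sup} and \eqref{w}. This gives
\begin{equation}
\Delta^{1/2}=\big\||z|^2-1\big\|_\theta+O(N/\Lambda)\qquad\text{for bounded }N .
\label{Delta}
\end{equation}
For arbitrary $N$, the bound $\|z\|_\infty^2\le C(1+N)$ gives instead
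\begin{equation}
\Delta\le C(1+\Lambda\|\psi\|_4^4)\le C(1+N+N^2/\Lambda).
\label{Delta2}
\end{equation}

\subsection{An inequality on the circle}

Let $z=\sum z_me^{-im\theta}\in H^1$, with $\|z\|_\theta=1$, and let $|d|\le1/2$. Then
\begin{equation}
\sum_m(m^2+2dm)|z_m|^2\ge(\tfrac14-d^2)\big\||z|^2-1\big\|_\theta^2 .
\label{ring}
\end{equation}
This expresses the known threshold for a ring with flux~\cite{Kanamoto,CGL}. We include a short proof, whose first half follows the method of Ref.~\cite{DELL}.

By density we may take $z=\sqrt\varrho\,e^{-i\varphi}$ with $\varrho>0$. Put $I=\langle\varrho'^2/\varrho\rangle_\theta$ and $J=1/\langle1/\varrho\rangle_\theta$. Since $\langle\varphi'\rangle_\theta$ is an integer, the Schwarz inequality shows that the left-hand side satisfies
\[
I/4+\langle\varrho(\varphi'+d)^2\rangle_\theta-d^2\ge I/4-d^2(1-J).
\]
For $d=1/2$ and $\varphi'+1/2=J/(2\varrho)$, equality holds. The left-hand side is then nonnegative because $m^2+m\ge0$. Thus $I\ge1-J$ for every $\varrho$, and the left-hand side of Eq.~\eqref{ring} is always at least $(\frac14-d^2)I$.

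Finally, let $U$ be the primitive of $\varrho-1$ with zero mean. Then $\langle\varrho U^2\rangle_\theta=\langle U^2\rangle_\theta\le\|\varrho-1\|_\theta^2$, and so
\[
\|\varrho-1\|_\theta^2=-\langle\varrho'U\rangle_\theta\le I^{1/2}\|\varrho-1\|_\theta .
\]
This proves Eq.~\eqref{ring}.

\subsection{The stability window: proof of (A)}

Let $\psi$ be a GS. The left-hand side of Eq.~\eqref{master} is then nonpositive for every reference index. We distinguish two cases.

If $\lambda\to+\infty$, we take an optimal $j$ and let $\lambda'$ be an arbitrarily large constant. If $\lambda$ has a finite limit, then $g\to0$. We take the integer $j$ nearest to $j_*$ and put $\lambda'=\lim\lambda-\varepsilon/2$. By Eq.~\eqref{slope}, in this case $(a,b)\to(1,2d)$ with $|d|=\delta$, and $\lambda'>d^2-1/4$.

In both cases $\tilde\lambda\ge\lambda'$ for large $\Lambda$. Also, $b$ is bounded and remains so after a fixed shift of $j$. Equations~\eqref{omega}, \eqref{gap} and \eqref{master} therefore give
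\begin{equation}
0\ge cN^2-C\|\zeta\|_\theta^2+\lambda'\Delta .
\label{apriori}
\end{equation}

\textit{Step 1: the limiting angular profile.} By Eqs.~\eqref{Delta2} and \eqref{apriori}, $N$ is bounded. Hence $z$ converges weakly in $H^1$, and uniformly, to some $z^\infty$ with $\|z^\infty\|_\theta=1$. The $\omega_m$ are bounded below, so Fatou's lemma and Eq.~\eqref{Delta} give
\begin{equation}
\sum_m(am^2+bm)|z^\infty_m|^2+\lambda'\big\||z^\infty|^2-1\big\|_\theta^2\le0 .
\label{limit}
\end{equation}
It follows that $|z^\infty|=1$. In the first case this is because $\lambda'$ is arbitrary, and in the second it follows from Eq.~\eqref{ring}. Thus $l=\sum m|z_m^\infty|^2$ is an integer, namely the winding number of $(z^\infty)^*$.

We now replace $j$ by $j+l$. In the second case, Eq.~\eqref{limit} implies $l^2+2dl\le0$, so $|d+l|\le|d|$ and the condition $\lambda'>d^2-1/4$ is preserved. Since $\|\psi-z\Phi_j\|\to0$ and $\|\Phi_{j+l}-e^{-il\theta}\Phi_j\|\to0$, the new limiting profile is $e^{il\theta}z^\infty$, up to a constant phase. It has unit modulus and zero winding.

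For the new reference index, Eq.~\eqref{limit} reads $a\sum m^2|z_m^\infty|^2\le0$. So $z^\infty=1$. This means that $\|\zeta\|_\infty\to0$ and $\|\eta\|\to0$.

\textit{Step 2: exact symmetry.} Suppose that $N>0$ along a subsequence. Then $\zeta/N$ converges weakly in $H^1$, and uniformly, to some $Y=Y_1+iY_2$. Normalization gives $\zeta_0=-\|\eta\|^2/2=o(N)$, so $Y$ has zero mean. By Eq.~\eqref{Delta}, $\Delta/N^2\to4\|Y_1\|_\theta^2$. Dividing Eq.~\eqref{master} by $N^2$, we find
\[
\begin{aligned}
0&\ge\sum_m(am^2+bm)|Y_m|^2+4\lambda'\|Y_1\|_\theta^2\\
&\ge(a+4\lambda')\|Y_1\|_\theta^2+a\|Y_2'\|_\theta^2-2|b|\,\|Y_1\|_\theta\|Y_2'\|_\theta ,
\end{aligned}
\]
where $Y_m$ in the sum denotes the Fourier coefficients of $Y$. In both cases $a(a+4\lambda')>b^2$, so $Y=0$. Then Eq.~\eqref{apriori}, divided by $N^2$, gives $0\ge c-o(1)$, which is a contradiction.

Hence $N=0$ and $\psi=\Phi_j$. The minimizers $\Phi_j$ were chosen arbitrarily in advance, so each sector contains at most one GS up to a phase.

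\textit{Step 3: the number of GSs.} Take any index with $\kappa_j\to0$, and apply Eq.~\eqref{master} to $\psi=\Phi_{j\pm1}$. Here $|\zeta_{\pm1}|^2=1-\|\eta^\perp\|^2$ and $N^2\le3+\Lambda^2\|\eta^\perp\|_*^2$. Also $\omega_{\pm1}=o(\Lambda^2)$, and $\Delta\to0$ because the profiles have the same limit. The terms containing $\eta^\perp$ are absorbed by Eq.~\eqref{gap}, leaving
\begin{equation}
2\Lambda^2(E_{j\pm1}-E_j)\ge a\pm b-o(1).
\label{neighbors}
\end{equation}
Adding the two inequalities shows that $E_j$ is strictly convex in $j$ throughout the range $\kappa_j\to0$. So there are at most two optimal indices, and they are adjacent.

If $|g|\le K$ and $|j-j_*|\le\frac12-\varepsilon$, the right-hand side of Eq.~\eqref{neighbors} is positive by Eq.~\eqref{slope}. By convexity, this $j$ is the only optimal index.

\textit{Step 4: orbital stability.} We use the argument of Cazenave and Lions~\cite{CL}, at fixed parameters. A sequence whose norm tends to $1$ and whose energy tends to the minimum is bounded in $\Sigma$. Along a subsequence it converges in $L^2\cap L^4$ to a GS. Convergence of the energy then gives convergence in $\Sigma$.

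By conservation of norm and energy, a solution that starts near the set of GSs therefore stays near it. This set consists of one or two disjoint circles, and continuity in time prevents a passage from one to the other. This completes the proof of (A).

\medskip
For fixed $c_0\ge0$ and $g>0$, statement (A) applies to all large $\Lambda$. Tuning $j_*$ to an integer shows that every large winding number is realized by a unique GS.

The same is true when $c_0$ and $g$ grow in proportion to $\Lambda$, with $0<\Gamma<\Gamma_1$ fixed. Indeed, each $E_l$ is continuous in $\Lambda$, and the optimal indices satisfy $l/(\alpha\beta)\to1$. For a large $j$, consider the set of $\Lambda\ge\Lambda_0$ with an optimal index below $j$, and the set with an optimal index above $j$. These sets are closed and nonempty, and by Step 3 they are disjoint. They cannot cover the half-line, so $j$ is the only optimal index on some open interval.

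\subsection{Loss of symmetry: proofs of (B) and (C)}

Suppose that a GS is a vortex $\Phi_j$ under the conditions of (B). Then $g$ is bounded and $j$ is optimal. By Sec.~IV\,C, $b$ is bounded and $(a,b)\to(1,2d)$, where $d=\lim(j-j_*)$ satisfies $|d|\ge\delta$. Moreover, $\tilde\lambda\le\lambda'=\delta^2-\frac14-\frac\varepsilon2$ for large $\Lambda$.

Take the normalized mixed state
\[
\psi=z_0\chi_0+z_1\chi_1+z_{-1}\chi_{-1},\qquad z_{\pm1}=t(1\mp2d)/2,\qquad z_0>0,
\]
with a small fixed $t$. Each $\chi_m$ satisfies Eq.~\eqref{sup} and $\Lambda\|P_2\chi_m\|\to0$, so Eq.~\eqref{A} gives $c_0\Lambda^2\|A-A_j\|^2\to0$. Since $|z|^2-1=2t\cos\theta+O(t^2)$, Eqs.~\eqref{master} and \eqref{Delta} yield
\[
\limsup2\Lambda^2(E[\psi]-E_j)\le2t^2(\tfrac14-d^2+\lambda')+O(t^3)<0 .
\]
This contradiction proves (B).

For (C), we use a ring of vortices that separates two regions of different winding, as in the variational estimate of Ref.~\cite{Zhou}. Superpose two sectors with $\kappa_j\to\pm\kappa$ and limiting profiles
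\[
f_\pm=\tfrac12\mathcal Nf\,(1\pm\tau),\qquad \tau=\tanh\gamma\xi,\qquad \gamma^2=\Gamma\rho_c ,
\]
where $\mathcal N\ge1$ normalizes the sum. Such profiles are approximated by the functions $u^t$ of Sec.~III\,B. The limiting energy exceeds $\mathcal E(\Gamma)$ by
\[
\mathcal D=\sum_\pm\langle f_\pm,[h(\pm\kappa)+\Gamma f^2-\mu]f_\pm\rangle+\frac\Gamma2\int\big\langle(|f_++e^{i\theta}f_-|^2-f^2)^2\big\rangle_\theta\,d\xi .
\]

The first term equals
\[
\frac{\mathcal N^2}4\int f^2\tau'^2+\frac{1+\sigma^2}2\kappa^2-\sigma\kappa\mathcal N^2W,\qquad W=\int\xi\tau f^2 .
\]
In the second term, the density difference is $\mathcal N^2f^2(\bar B-B)$. Here $B=(1-\tau^2)\sin^2(\theta/2)$, and $\bar B$ is the mean of $B$ with respect to $f^2d\xi\,d\theta/2\pi$. This term is therefore at most $\frac3{16}\mathcal N^4\Gamma\rho_c\int f^2(1-\tau^2)^2$. Optimizing over $\kappa$ and using $f^2\le\rho_c$, we obtain
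\begin{equation}
\frac{\mathcal D}{\mathcal N^4}\le\frac{\rho_c\gamma}3+\frac{\Gamma\rho_c^2}{4\gamma}-\frac{\beta^2W^2}{2\Lambda^2}=\frac7{12}\sqrt{\Gamma\rho_c^3}-\frac{\beta^2W^2}{2\Lambda^2}.
\label{row}
\end{equation}

It remains to estimate $\rho_c$ and $W$. Let $X=\int|\xi|f^2=2\rho_cR(0)$. Since $f''(0)\le0$, we have $\mu\ge\Gamma\rho_c$, and Eq.~\eqref{R} gives $X\ge\Gamma\rho_c^2$. Any probability density bounded by $\rho_c$ also has $X\ge1/(4\rho_c)$. Together these imply $X=t(\Gamma/16)^{1/3}$ with $t\ge1$. Consequently
\[
\begin{gathered}
\sqrt{\Gamma\rho_c^3}\le X^{3/4}\Gamma^{-1/4}=\tfrac12t^{3/4},\\
W\ge X-2\rho_c\int_0^\infty\xi(1-\tau)\,d\xi=X-\frac{\pi^2}{12\Gamma}\ge t\Big[\Big(\frac\Gamma{16}\Big)^{1/3}-\frac{\pi^2}{12\Gamma}\Big].
\end{gathered}
\]
By Eq.~\eqref{G12}, the right-hand side of Eq.~\eqref{row} is negative for $\Gamma>\Gamma_2$. On the other hand, $\min_jE_j\to\mathcal E(\Gamma)$ by Eq.~\eqref{Ej}. No vortex can be a GS, which proves (C).

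\section{Conclusion}

We have proved that vortices of arbitrarily high order are exact, orbitally stable GSs of the nonlinear spin-1 system, for any fixed ratio of the SOC strength to the field gradient. At fixed interactions with $g>0$, the winding number $n$ is the integer nearest to $\alpha\beta+1-\alpha\beta/(\alpha^2+\beta^2)$, outside vanishingly narrow neighborhoods of the transitions. The transitions are direct jumps, without mixed states. Vortex GSs survive repulsion up to order $\sqrt n$, but attraction only up to order $1/\sqrt n$.

The relevant sign is that of $c_0+c_2$, not that of $c_2$. Thus a ferromagnetic condensate with $-c_0<c_2<0$ supports all large winding numbers, as does the case $c_0=c_2=1$ of Ref.~\cite{Zhang}. For the other case considered there, $c_0=1$ and $c_2=-1.5$, no GS is a vortex once $\alpha=\beta$ is large enough. Extrapolating the asymptotic threshold suggests that the last vortex plateau lies near $\beta=\pi^{3/2}/2\approx2.8$, beyond the range $\beta\le1.8$ simulated in that work. This number is only an estimate.

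The proof does not give a numerical value of $\Lambda_0$, so it does not cover the lowest winding numbers. The exact position of the repulsive boundary between $\Gamma_1$ and $\Gamma_2$ also remains open.

\end{document}
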